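# Stationary states of noisy transformers: uniqueness up to the critical coupling in every dimension, and the ordered phase on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The noisy mean-field transformer on $S^{d-1}$ is known to have a continuous phase transition exactly when $\beta\le\beta_*(d)$. That result concerns global minimizers of the free energy. Uniqueness among all stationary states was known only up to half the critical coupling. We prove it up to and including the critical coupling, for all $d\ge2$ and $\beta\le\beta_*(d)$, as conjectured by Mun and Rosenzweig. We also show that, for all parameters, every nonuniform stable state is a single cluster. On the circle, for $\beta\le\beta_*(2)$, there is exactly one stable state up to rotation at every coupling, and above the transition it depends analytically on the coupling.

## 1. Introduction

### 1.1 Setting

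Let $S=S^{d-1}$, $d\ge2$, with uniform probability measure $\sigma$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\sigma)$, and $\Pi_\ell$ for the projection onto spherical harmonics of degree $\ell$.

Let $W(x\cdot y)$ be a kernel that is integrable in $y$. We subtract a constant so that it has mean zero. For a coupling $\kappa>0$ put
$$\Lambda g(x)=\kappa\int W(x\cdot y)g(y)\,d\sigma(y),\qquad \Lambda\Pi_\ell=\lambda_\ell\Pi_\ell .$$
The McKean–Vlasov equation and its free energy are
$$\partial_t\rho=\Delta\rho-\operatorname{div}(\rho\nabla\Lambda\rho),\qquad \mathcal F(\rho)=\int\rho\log\rho\,d\sigma-\tfrac12\langle\rho,\Lambda\rho\rangle. \tag{1}$$

A **stationary state** is a probability density $\rho\in L^2$ for which $\log\rho-\Lambda\rho$ is constant. Square integrability is automatic if $W$ is bounded above. The state is **stable** if
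$$Q_\rho(g):=\int g^2/\rho\,d\sigma-\langle g,\Lambda g\rangle\ge0\quad\text{whenever }\int g\,d\sigma=0 .$$
For continuous $W$, minimizers of $\mathcal F$ exist, and every local minimizer in $L^1$ is a stable stationary state. We call $\rho$ a **single cluster** if $\log\rho(x)=U(\xi\cdot x)$ for some $\xi\in S$, with $U'>0$ on $(-1,1)$.

The **transformer kernel** is $W_\beta(t)=e^{\beta t}/\beta$ minus its mean, with $\beta>0$. For a spherical harmonic $Y$ of degree $\ell$, the Funk–Hecke formula gives
$$\int e^{\beta x\cdot y}Y(y)\,d\sigma(y)=\Gamma(d/2)(2/\beta)^{d/2-1}I_{\ell+d/2-1}(\beta)\,Y(x). \tag{2}$$
We use two standard facts about modified Bessel functions, for $\nu\ge0$ and $z>0$:

- the ratio $I_{\nu+1}(z)/I_\nu(z)$ increases strictly in $z$ from $0$ to $1$;
- Turán's inequality $I_{\nu+1}^2>I_\nu I_{\nu+2}$ holds.

The uniform state loses stability when $\lambda_1=1$, that is, at
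$$\kappa^*=\frac{\beta^{d/2}}{2^{d/2-1}\Gamma(d/2)I_{d/2}(\beta)}.$$
Define $\beta_*(d)$ by $I_{d/2+1}(\beta_*)/I_{d/2}(\beta_*)=1/d$. In particular $\beta_*(2)\approx2.447$.

### 1.2 Previous results

Balasubramanian, Banerjee and Rigollet [BBR] study the circle. Their Theorems 2.2 and 2.5 describe the branches that bifurcate from the uniform state, near each bifurcation point. Local bifurcations on spheres are treated in [SS].

For $\beta\le\beta_*(d)$, the uniform state is the unique *minimizer* for $\kappa\le\kappa^*$, and the transition is continuous. For $\beta>\beta_*(d)$, there is a discontinuous transition at some $\kappa_c<\kappa^*$. This is proved for $d=2$ in [BBR, Theorem 2.7] and by Mun and Rosenzweig [MR1], and for all $d$ in [MR2, Theorem 1.1].

For *stationary states* in the continuous regime, the best result I know is uniqueness for $\kappa\le\kappa^*/2$ [MR1, Theorem 1.1; MR2, Theorem 1.1(3)]. Mun and Rosenzweig tentatively conjecture that the factor $1/2$ can be removed, in two forms:

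- **(C1)** on the circle, under the Fourier decay condition of [MR1, Theorem 1.1];
- **(C2)** on every sphere, whenever the transition is continuous [MR2, Remark 2.4].

Above the transition, the minimizers are understood for kernels with one sufficiently dominant mode. The non-perturbative case is posed as a difficult problem in [MR1, §1.5].

### 1.3 New results

**Theorem A.** *Let $W=W_\beta$, $d\ge2$, $\beta\le\beta_*(d)$ and $\kappa\le\kappa^*$. Then the uniform density is the only stationary state, and every probability solution of (1) converges to it in $C^\infty$.*

Both bounds are sharp. Nonuniform minimizers exist when $\kappa>\kappa^*$, and they exist for some $\kappa<\kappa^*$ when $\beta>\beta_*(d)$.

Theorem A follows from a general criterion. Put
$$\gamma_\ell=\frac1\ell\quad(d=2),\qquad \gamma_\ell=\prod_{j=1}^{\ell-1}\frac{j}{d+2j-2}\quad(d\ge3).$$

**Theorem B.** *Let $W$ be integrable, with $\lambda_\ell\le\gamma_\ell$ for all $\ell\ge1$. If $d=2$, assume that at least one of these inequalities is strict. Then the uniform density is the only stationary state.*

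On the circle, stationary states inherit any period of $W$. After rescaling that period, the hypotheses of [MR1, Theorem 1.1] give the hypothesis of Theorem B for all couplings up to the critical one. So (C1) holds for integrable kernels and square-integrable states. This covers all three models treated there, including the Doi–Onsager and Hegselmann–Krause models.

Theorem A proves (C2) for the transformer. Section 6 shows that (C2) is false for general kernels.

**Theorem C.** *Let $d\ge2$. Let $W$ be smooth and strictly increasing on $[-1,1]$, with $\lambda_\ell\ge0$ for all $\ell\ge1$. Then every stable stationary state is uniform or a single cluster. This applies to $W_\beta$ for all $\beta$ and $\kappa$.*

**Theorem D.** *Let $d=2$ and $W=W_\beta$. Put $\kappa^\dagger=\kappa^*\max\{1,\,2I_2(\beta)/I_1(\beta)\}$, so that $\kappa^\dagger=\kappa^*$ for $\beta\le\beta_*(2)$ and $\kappa^\dagger<2\kappa^*$ for every $\beta$.*

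1. *For $\kappa>\kappa^\dagger$ there is, up to rotation, exactly one single-cluster stationary state $\rho^\kappa$, which we centre at $\theta=0$. Its rotations are the only stable states and the only minimizers. The null space of $Q_{\rho^\kappa}$ is spanned by $\partial_\theta\rho^\kappa$.*
2. *The map $\kappa\mapsto\rho^\kappa$ is real analytic on $(\kappa^\dagger,\infty)$. Every Fourier coefficient of order $n\ge1$ is positive and strictly increasing in $\kappa$. In particular, for $\beta\le\beta_*(2)$ the minimal free energy is analytic except at $\kappa^*$.*
3. *Let $m\ge1$ satisfy $2I_{2m}(\beta)\le I_m(\beta)$. Then the local branch of [BBR] at $\kappa_m=\beta/I_m(\beta)$ continues as an analytic graph over all of $(\kappa_m,\infty)$.*
4. *For every $\beta>0$, the minimizer is unique up to rotation at every $\kappa$ where $\min\mathcal F$ is differentiable, hence for all but countably many $\kappa$.*

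The condition in part 3 includes every supercritical branch of [BBR]. Part 4 is the converse, for this model, of the coexistence statement in [BBR, Theorem 3.3(iii)].

## 2. An entropy-dissipation inequality

Call a probability density **regular** if $\log\rho\in C^\infty$ when $d\ge3$, or $\log\rho\in H^1$ when $d=2$. For regular $\rho$ put
$$D(\rho)=\sum_{\ell\ge1}\ell\,\langle\Pi_\ell\rho,\Pi_\ell\log\rho\rangle .$$
This is the rate of entropy dissipation along the Poisson semigroup.

**Proposition 1.** *For regular $\rho$,*
$$D(\rho)\ge\sum_{\ell\ge1}\ell\gamma_\ell\|\Pi_\ell\rho\|^2. \tag{3}$$
*If $d\ge3$, equality forces $\rho=1$. If $d=2$, equality forces $\hat\rho_n=a^n$ for all $n\ge1$, for some $a\in\mathbb C$.*

### 2.1 The circle

In this case (3) is the Hardy-space inequality of Gérard and Grellier [GG], applied to the outer function with modulus $\sqrt\rho$. We include the proof.

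Let $u=\log\rho$ and
$$f=\exp\Big(\tfrac12\hat u_0+\sum_{n\ge1}\hat u_ne^{in\theta}\Big)=\sum_{k\ge0}f_ke^{ik\theta}.$$
Then $f\in H^1$, $|f|^2=\rho$ and $\sum|f_k|^2=1$. Moreover,
$$\sum_k k|f_k|^2=\int\bar f\,(-if')\,d\sigma=\sum_{n\ge1}n\hat u_n\overline{\hat\rho_n}=\tfrac12D(\rho).$$
Since $\hat\rho_n=\sum_kf_{k+n}\bar f_k$, Cauchy–Schwarz gives $|\hat\rho_n|^2\le\sum_{k\ge n}|f_k|^2$. Summing over $n\ge1$ gives (3). Equality for $n=1$ forces $f_{k+1}=af_k$ for all $k$, and then $\hat\rho_n=a^n$. ∎

### 2.2 Dimensions $d\ge3$

We iterate the refined Kato inequality of Calderón and Zygmund [CZ]. Below, $|\nabla^kh|^2$ is the sum of squares of all $d^k$ partial derivatives of order $k$.

**Lemma 2.** *If $h$ is harmonic and $k\ge0$, then*
$$|\partial_1\nabla^kh|^2\le\frac{d+k-2}{d+2k-2}\,|\nabla^{k+1}h|^2 .$$

*Proof.* Use the Fischer inner product on polynomials, in which monomials are orthogonal and $\|x^\alpha\|_F^2=\alpha!$. Multiplication by $x_i$ is adjoint to $\partial_i$. Hence harmonic polynomials are orthogonal to multiples of $|x|^2$.

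Put $a_{k+1}=(k+1)(d+k-2)/(d+2k-2)$. We claim that
$$\|\partial_1P\|_F^2\le a_{k+1}\|P\|_F^2$$
for every homogeneous harmonic $P$ of degree $k+1$. This is clear for $k=0$. For $k\ge1$ put
$$H=\partial_1P,\qquad R=x_1H-\frac{|x|^2\partial_1H}{d+2k-2}.$$
Then $R$ is harmonic and $\|H\|_F^2=\langle P,R\rangle_F$. By the induction hypothesis applied to $H$,
$$\|R\|_F^2=\langle x_1H,R\rangle_F=\|H\|_F^2+\frac{d+2k-4}{d+2k-2}\|\partial_1H\|_F^2\le a_{k+1}\|H\|_F^2 .$$
Cauchy–Schwarz proves the claim.

Apply the claim to the degree $k+1$ Taylor term of $h$ at any point. The lemma follows because $|\nabla^jY|^2=j!\,\|Y\|_F^2$ for $Y$ homogeneous of degree $j$. ∎

*Proof of Proposition 1 for $d\ge3$.* Let $h>0$ be the harmonic extension of $\rho$ to the unit ball, so that $h(0)=1$. For $k\ge1$ put $G_k=\gamma_k|\nabla^kh|^2/h$. Since $h$ and all its derivatives are harmonic,
$$\Delta G_k=\frac{2\gamma_k}{h}\sum_{i=1}^d\Big|\partial_i\nabla^kh-\frac{\partial_ih}{h}\nabla^kh\Big|^2. \tag{4}$$
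At a given point, choose orthonormal coordinates in which $\partial_ih=0$ for $i\ge2$. Discard the term $i=1$ and apply Lemma 2:
$$\Delta G_k\ge\frac{2\gamma_k}{h}\sum_{i\ge2}|\partial_i\nabla^kh|^2\ge\frac{2\gamma_k}{h}\cdot\frac{k}{d+2k-2}|\nabla^{k+1}h|^2=2G_{k+1}. \tag{5}$$

Write $[G](r)=\int G(rx)\,d\sigma(x)$ for spherical means. For smooth $G$,
$$[G]=G(0)+J[\Delta G],\qquad J\psi(r)=\int_0^rs^{1-d}\int_0^st^{d-1}\psi(t)\,dt\,ds .$$
The operator $J$ preserves positivity. Also $(2J)^j1=r^{2j}/c_j$, where $c_0=1$ and $c_j=j!\,d(d+2)\cdots(d+2j-2)$.

By (5), $[G_k]\ge G_k(0)+2J[G_{k+1}]$. Iterating and dropping the nonnegative remainder gives
$$[G_1](r)\ge\sum_{\ell\ge1}\gamma_\ell|\nabla^\ell h(0)|^2\,\frac{r^{2\ell-2}}{c_{\ell-1}}. \tag{6}$$

Let $Y$ be the homogeneous harmonic polynomial extending $\Pi_\ell\rho$. The same iteration, applied to the identities $\Delta|\nabla^kY|^2=2|\nabla^{k+1}Y|^2$, gives
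$$\|\Pi_\ell\rho\|^2=|\nabla^\ell h(0)|^2/c_\ell .$$

Finally, $\Delta(h\log h)=G_1$, and $\partial_rh=\sum_\ell\ell\,\Pi_\ell\rho$ on $S$. Therefore
$$D(\rho)=\int_S\partial_r(h\log h)\,d\sigma=\int_0^1r^{d-1}[G_1](r)\,dr .$$
Since $\int_0^1r^{d+2\ell-3}dr/c_{\ell-1}=\ell/c_\ell$, inequality (6) gives (3).

Suppose equality holds. Then (5) with $k=1$ is an equality throughout the ball, so the discarded term vanishes everywhere. With $w=\log h$, this says $(\nabla^2w)\nabla w=0$. Hence $|\nabla w|^2$ is constant, and so is $\Delta w=-|\nabla w|^2$. Bochner's identity then gives
$$0=\tfrac12\Delta|\nabla w|^2=|\nabla^2w|^2 .$$
Thus $|\nabla w|^2=-\Delta w=0$, and $\rho=1$. ∎

## 3. Proofs of Theorems B and A

*Proof of Theorem B.* A regular stationary state satisfies $D(\rho)=\sum\ell\lambda_\ell\|\Pi_\ell\rho\|^2$, which can be compared directly with (3). To allow rough kernels, we first extend (3).

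For any density with $\rho,\log\rho\in L^2$, put
$$\mathcal D(\rho)=\iint\frac{(\rho(x)-\rho(y))(\log\rho(x)-\log\rho(y))}{|x-y|^d}\,d\sigma(x)\,d\sigma(y)\in[0,\infty].$$
The Poisson kernel $(1-r^2)/|rx-y|^d$ has eigenvalues $r^\ell$, and $|rx-y|^2/r$ decreases to $|x-y|^2$ as $r\uparrow1$. By monotone convergence,
$$\mathcal D(\rho)=\lim_{r\uparrow1}\sum_{\ell\ge1}\frac{1-r^\ell}{1-r}\langle\Pi_\ell\rho,\Pi_\ell\log\rho\rangle. \tag{7}$$
In particular $\mathcal D=D$ on regular densities.

The functional $\mathcal D$ is convex and rotation invariant. Average $\rho$ over rotations against a smooth approximate identity on $SO(d)$. This produces regular densities that converge to $\rho$ in $L^2$, and it does not increase $\mathcal D$. By Fatou's lemma, (3) holds for $\rho$ with $\mathcal D$ in place of $D$.

Now let $\rho$ be stationary. Then $\log\rho\in L^2$ and $\Pi_\ell\log\rho=\lambda_\ell\Pi_\ell\rho$ for $\ell\ge1$. By (7),
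$$\sum_\ell\ell\gamma_\ell\|\Pi_\ell\rho\|^2\le\mathcal D(\rho)\le\sum_\ell\ell\max(\lambda_\ell,0)\|\Pi_\ell\rho\|^2 .$$
Both sums are finite because $\ell\gamma_\ell\le1$. So for each $\ell$, either $\Pi_\ell\rho=0$ or $\lambda_\ell=\gamma_\ell$. In both cases $\Pi_\ell\log\rho=\gamma_\ell\Pi_\ell\rho$.

It follows that $\rho$ is regular, since $\gamma_\ell=1/\ell$ for $d=2$ and $\gamma_\ell\le2^{1-\ell}$ for $d\ge3$. It also follows that equality holds in (3). If $d\ge3$, this gives $\rho=1$. If $d=2$, it gives $\hat\rho_n=a^n$. The assumed strict inequality makes one of these coefficients vanish, so $a=0$. ∎

*Proof of Theorem A.* We have $\lambda_1\le1$. By (2) and Turán's inequality,
$$\lambda_{\ell+1}/\lambda_\ell\le\lambda_2/\lambda_1\le1/d,$$
so $\lambda_\ell\le d^{1-\ell}$. For $d\ge3$ we have $j/(d+2j-2)\ge1/d$, and hence $d^{1-\ell}\le\gamma_\ell$. For $d=2$ we have $2^{1-\ell}\le1/\ell$, strictly when $\ell\ge3$. Theorem B gives uniqueness. In particular, $1$ is the only minimizer.

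The drift $\nabla\Lambda\rho$ is bounded in every $C^k$, uniformly over probability densities. By parabolic regularity and Harnack's inequality, $\{\rho(t):t\ge1\}$ is bounded in every $C^k$ and bounded away from zero. Since
$$\frac{d}{dt}\mathcal F(\rho(t))=-\int\rho\,|\nabla(\log\rho-\Lambda\rho)|^2\,d\sigma,$$
some sequence $\rho(t_j)$ with $t_j\to\infty$ converges to a stationary state, which must be $1$. Hence $\mathcal F(\rho(t))$ decreases to $\mathcal F(1)=\min\mathcal F$. Every limit point of $\rho(t)$ is therefore a minimizer, so it equals $1$. ∎

## 4. Proof of Theorem C

The argument adapts the Morse-index method of Pacella and Weth [PW].

We use the Perron–Frobenius theorem in the following form. For a compact self-adjoint integral operator with positive kernel, the norm is a simple eigenvalue with a positive eigenfunction. No other eigenvalue has a positive eigenfunction.

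Let $\rho$ be stable and let $u=\log\rho$. Both functions are smooth. For $e\in S$, let $R_e$ be the reflection in $e^\perp$, and put $\bar\rho_e=(\rho+\rho\circ R_e)/2$.

On functions that are odd under $R_e$, the operator $\Lambda$ acts on the hemisphere $\{x\cdot e>0\}$ with the positive kernel $\kappa[W(x\cdot y)-W(x\cdot R_ey)]$. Hence
$$\nu_e=\max_{g\text{ odd},\,g\ne0}\frac{\langle g,\Lambda g\rangle}{\int g^2/\bar\rho_e\,d\sigma}$$
is a simple eigenvalue of $\phi\mapsto\Lambda(\bar\rho_e\phi)$ on odd functions. Let $\phi_e$ be the eigenfunction that is positive on this hemisphere and satisfies $\int\bar\rho_e\phi_e^2\,d\sigma=1$.

**Step 1: some $e$ has $\nu_e\le1$.** The kernels depend continuously on $e$ and the eigenvalue is simple, so $e\mapsto\phi_e\in L^2$ is continuous. Also $\phi_{-e}=-\phi_e$. Since $S$ is connected, some $e$ satisfies $\int\rho\phi_e\,d\sigma=0$. Fix this $e$.

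The function $g=\rho\phi_e$ has mean zero and odd part $\bar\rho_e\phi_e$. The operator $\Lambda$ is positive semidefinite and commutes with $R_e$, so $\langle g,\Lambda g\rangle\ge\nu_e$. Also $\int g^2/\rho\,d\sigma=1$. Stability gives $\nu_e\le1$.

**Step 2: $\rho=\rho\circ R_e$.** Let $g=\rho-\rho\circ R_e$, so that $\Lambda g=u-u\circ R_e$. For distinct $a,b>0$,
$$(a-b)(\log a-\log b)>\frac{2(a-b)^2}{a+b}.$$
If $g\ne0$, this gives $\langle g,\Lambda g\rangle>\int g^2/\bar\rho_e\,d\sigma$, contradicting Step 1.

**Step 3: axial symmetry and monotonicity.** For $\eta\perp e$, let $L_\eta=(x\cdot e)\partial_\eta-(x\cdot\eta)\partial_e$ be the corresponding rotation field. By Step 2, $L_\eta u$ is odd under $R_e$. Differentiating the stationary equation gives $L_\eta u=\Lambda(\rho L_\eta u)$. Since $\nu_e\le1$ is the top odd eigenvalue and is simple,
$$L_\eta u=c(\eta)\phi_e$$
for a linear form $c$ on $e^\perp$.

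If $c=0$, then $u$ is constant, because the fields $L_\eta$ generate $\mathfrak{so}(d)$.

Otherwise write $c(\eta)=c_0\,\xi\cdot\eta$, with $c_0>0$ and a unit vector $\xi\perp e$. The fields $L_\eta$ with $\eta\perp e,\xi$ annihilate $u$, and they generate the rotations of $\xi^\perp$. Together with Step 2, this gives $u=U(\xi\cdot x)$. Finally,
$$(x\cdot e)\,U'(\xi\cdot x)=L_\xi u=c_0\phi_e ,$$
so $U'>0$ on $(-1,1)$. ∎

## 5. The ordered phase on the circle

In this section $d=2$. For the transformer, $\lambda_n=\kappa I_n(\beta)/\beta$.

### 5.1 Single clusters have positive Fourier coefficients

**Lemma 3.** *Let $\rho$ be a single-cluster stationary state for $W_\beta$, centred at $\theta=0$. Then $\hat\rho_n>0$ for all $n\ge1$. On odd functions $Q_\rho\ge0$, with null space spanned by $\rho'$.*

*Proof.* Write $\rho=\varrho(\cos\theta)$ with $\varrho=e^U$. In terms of the Chebyshev polynomials $T_n$,
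$$\varrho=1+2\sum\hat\rho_nT_n,\qquad U=\text{const}+2\sum\lambda_n\hat\rho_nT_n .$$
Both functions are entire, and the series may be differentiated termwise.

For $k\ge1$, let $\mathcal K_k$ be the integral operator on $((0,\pi),d\varphi)$ with kernel
$$K_k(\theta,\varphi)=\frac\kappa\beta\,e^{\beta\cos\theta\cos\varphi}\sqrt{\frac z{2\pi}}\,I_{k-1/2}(z),\qquad z=\beta\sin\theta\sin\varphi .$$
For $n\ge k$, the derivative $T_n^{(k)}$ is a zonal harmonic of degree $n-k$ on $S^{2k+1}$. Write (2) on that sphere in polar coordinates, and evaluate the inner integral over $S^{2k}$ by (2) with $\ell=0$. The result is
$$\mathcal K_k\big[\sin^k\varphi\;T_n^{(k)}(\cos\varphi)\big]=\lambda_n\sin^k\theta\;T_n^{(k)}(\cos\theta).$$

Next, $\varrho^{(k)}=\varrho\,(U^{(k)}+B_k)$. Here $B_1=0$. For $k\ge2$, $B_k$ is a polynomial in $U',\dots,U^{(k-1)}$ with nonnegative coefficients that contains the term $(U')^k$. So $w_k=\sin^k\theta\,U^{(k)}(\cos\theta)$ satisfies
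$$w_k=\mathcal K_k(\rho w_k)+\mathcal K_k(\rho\sin^k\varphi\,B_k). \tag{8}$$

The operator $A_k=\mathcal K_k(\rho\,\cdot)$ is compact and self-adjoint on $L^2((0,\pi),\rho\,d\theta)$. By (8), $w_1>0$ is an eigenfunction of $A_1$ with eigenvalue $1$. Hence $\|A_1\|=1$, and this eigenvalue is simple. Since $\mathcal K_1$ is the action of $\Lambda$ on odd functions, the assertion about $Q_\rho$ follows.

For $k\ge2$ we have $0<K_k<K_1$, so $\|A_k\|<1$ by Perron–Frobenius. Solving (8) by a Neumann series shows inductively that $w_k>0$ for every $k$. Thus $\varrho^{(n)}>0$ on $(-1,1)$. Rodrigues' formula and $n$ integrations by parts give
$$\hat\rho_n=\frac1{\pi(2n-1)!!}\int_0^\pi\varrho^{(n)}(\cos\theta)\sin^{2n}\theta\,d\theta>0 .\qquad∎$$

### 5.2 A monotone fixed-point problem

In this subsection $(\lambda_n)_{n\ge1}$ is any positive sequence with $\lambda_n^{1/n}\to0$.

Let $\mathcal H$ be the Hilbert space of real sequences with squared norm $\sum\lambda_np_n^2$. The cube $X=[0,1]^{\mathbb N}$ is a compact subset of $\mathcal H$, which we order coordinatewise. For $p\in\mathcal H$ put
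$$u_p=2\sum_k\lambda_kp_k\cos k\theta,\qquad Z(p)=\int e^{u_p}d\sigma,\qquad\rho[p]=\frac{e^{u_p}}{Z(p)},\qquad\Phi(p)_n=\int\rho[p]\cos n\theta\,d\sigma .$$
The map $\Phi:\mathcal H\to\mathcal H$ is real analytic. Its fixed points are the Fourier sequences of even stationary states. Its derivative has entries
$$\partial_k\Phi_n=2\lambda_kC_{nk},\qquad C_{nk}=\operatorname{Cov}_{\rho[p]}(\cos n\theta,\cos k\theta).$$

For $p\in X$ we have $0\le C_{nk}\le1$. The lower bound is Ginibre's inequality [G]. To see it, write the covariance as a double integral over $(\theta,\theta')=(a+b,a-b)$. With $F(a)=\sin na\,\sin ka$,
$$C_{nk}=\frac2{Z^2}\iint F(a)F(b)\exp\Big(4\sum_j\lambda_jp_j\cos ja\,\cos jb\Big)d\sigma(a)\,d\sigma(b).$$
Expanding the exponential gives a sum of squares with nonnegative coefficients.

Since $\Phi(0)=0$, the map $\Phi$ sends $X$ into $X$ and preserves order. For $p,q\in X$,
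$$\Phi(q)_n-\Phi(p)_n\le2\sum_k\lambda_k(q_k-p_k)_+ . \tag{9}$$
The iterates $\Phi^j(1,1,\dots)$ decrease to the largest fixed point in $X$, which we call $\bar p$.

Call $p\in X$ **log-concave** if $(1,p_1,p_2,\dots)$ is a positive log-concave sequence. We use two known facts:

- If $1,x_1,x_2,\dots$ is positive and log-concave, then so are the Taylor coefficients of $\exp\sum_kx_kz^k/k$ (Bender and Canfield [BC, Theorem 1]).
- The convolution of two summable log-concave sequences on $\mathbb Z$ without internal zeros is log-concave.

**Proposition 4.** *Suppose that $\lambda_1>1$ and that*
$$(1,\ \lambda_1,\ 2\lambda_2,\ 3\lambda_3,\ \dots)\ \text{ is log-concave}. \tag{H}$$
*Then $\bar p$ is the unique fixed point in $X$ whose coordinates are all positive. Moreover, $M=D\Phi(\bar p)$ satisfies $\|M\|_{\mathcal H}<1$.*

*Proof.* **Positivity.** For $q=(\varepsilon,0,0,\dots)$ we have $\Phi(q)_n=I_n(2\lambda_1\varepsilon)/I_0(2\lambda_1\varepsilon)>0$. Since $\lambda_1>1$, we have $\Phi(q)\ge q$ for small $\varepsilon>0$. Hence $\bar p\ge\Phi(q)$, and all coordinates of $\bar p$ are positive.

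**$\Phi$ preserves log-concavity.** Let $p$ be log-concave. Put $q=\Phi(p)$ and $q_0=1$, and write $\exp\sum\lambda_kp_kz^k=\sum f_kz^k$. By (H) and the first fact with $x_k=k\lambda_kp_k$, the sequence $(f_k)$ is positive and log-concave. Since $e^{u_p}=|\sum f_ke^{ik\theta}|^2$,
$$q_n=\sum_kf_{n+k}f_k\Big/\sum_kf_k^2 .$$
By the second fact, $q$ is log-concave. Passing to the limit along the iterates, $\bar p$ is log-concave.

**A strict scaling inequality.** Keep $p$ and $q$ as in the previous step. Log-concavity gives $q_{n+k}\le q_nq_k$. For each $n$ this is strict for some $k$. Otherwise $q_{jn}=q_n^j$ for all $j$, which is impossible because $\rho[p]$ is entire in $\theta$.

Testing $\rho[p]'=\rho[p]\,u_p'$ against $\sin n\theta$ gives
$$nq_n=\sum_kk\lambda_kp_k\,(q_{|n-k|}-q_{n+k}).$$
Also $2C_{nk}=q_{|n-k|}+q_{n+k}-2q_nq_k$. Therefore
$$nq_n-\sum_k2\lambda_kC_{nk}\,kp_k=2\sum_kk\lambda_kp_k\,(q_nq_k-q_{n+k})>0. \tag{10}$$

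Let $S_tp=(t^np_n)_n$, which is log-concave for $0<t\le1$. Inequality (10), applied at $S_tp$, says that $t^{-n}\Phi(S_tp)_n$ is strictly decreasing in $t$. In particular,
$$\Phi(S_t\bar p)_n>t^n\bar p_n\qquad(0<t<1,\ n\ge1). \tag{11}$$

**Uniqueness.** We use a sliding argument of Krasnosel'skii type. Let $p\in X$ be a fixed point with positive coordinates, so that $p\le\bar p$. Choose $N\ge1$ with $2\sum_{k>N}\lambda_k\le\frac12$, and put
$$t=\min_{n\le N}(p_n/\bar p_n)^{1/n}\in(0,1],\qquad\delta=\sup_n\,(t^n\bar p_n-p_n)_+ .$$
By (11), which is an equality at $t=1$, and by (9),
$$t^n\bar p_n\le\Phi(S_t\bar p)_n\le p_n+\delta/2\quad\text{for all }n.$$
Hence $\delta=0$, that is, $S_t\bar p\le p$.

If $t<1$, then $p_n\ge\Phi(S_t\bar p)_n>t^n\bar p_n$ for all $n$. This contradicts the definition of $t$. So $t=1$ and $p=\bar p$.

**Nondegeneracy.** The operator $M$ is compact, self-adjoint and positive semidefinite on $\mathcal H$, and its entries are nonnegative. So $\|M\|$ is an eigenvalue with a nonzero eigenvector $v\ge0$. By (10), the vector $y=(n\bar p_n)_n\in\mathcal H$ satisfies $(My)_n<y_n$ for every $n$. Thus
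$$\|M\|\langle v,y\rangle_{\mathcal H}=\langle v,My\rangle_{\mathcal H}<\langle v,y\rangle_{\mathcal H}.\qquad∎$$

**Corollary 5.** *Suppose $\lambda_n$ is proportional to $\kappa$, and the hypotheses of Proposition 4 hold on an open interval of couplings. On that interval $\bar p(\kappa)$ is real analytic, and $\bar p_n'(\kappa)>0$ for all $n$.*

*Proof.* Since $\Phi$ is nondecreasing in $\kappa$ on $X$, so is $\bar p$. Its one-sided limits at any $\kappa$ are fixed points with positive coordinates. By uniqueness, $\bar p$ is continuous.

Since $\|M\|<1$, the analytic implicit function theorem applies. It gives analyticity and $\kappa\bar p'=\sum_{j\ge1}M^j\bar p$. Hence $\kappa\bar p_n'\ge2\lambda_nC_{nn}\bar p_n>0$. ∎

### 5.3 Proof of Theorem D

**Parts 1 and 2.** By Turán's inequality, $(n\lambda_n)_{n\ge1}$ is log-concave. So (H) reduces to $\lambda_1^2\ge2\lambda_2$, which is equivalent to $\kappa/\kappa^*\ge2I_2/I_1$. Proposition 4 therefore applies for $\kappa>\kappa^\dagger$. Put $\rho^\kappa=\rho[\bar p]$.

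By Lemma 3 and Proposition 4, every single-cluster stationary state is a rotation of $\rho^\kappa$. The uniform state is unstable, so by Theorem C every stable state is such a rotation. Minimizers exist and are stable. Hence $\rho^\kappa$ is itself a single cluster and a minimizer.

Even and odd functions are orthogonal for $Q_{\rho^\kappa}$, and Lemma 3 treats the odd ones. For even $g$ of mean zero,
$$\langle g,\Lambda g\rangle=2\|\hat g\|_{\mathcal H}^2,\qquad\operatorname{Var}_{\rho^\kappa}(\Lambda g)=2\langle\hat g,M\hat g\rangle_{\mathcal H}.$$
Cauchy–Schwarz gives $\langle g,\Lambda g\rangle^2\le\operatorname{Var}_{\rho^\kappa}(\Lambda g)\int g^2/\rho^\kappa\,d\sigma$. Therefore
$$Q_{\rho^\kappa}(g)\ge(1-\|M\|)\int g^2/\rho^\kappa\,d\sigma .$$
This proves part 1. Part 2 follows from Corollary 5 and Theorem A.

**Part 3.** After rescaling the angle, states of period $2\pi/m$ solve the problem with eigenvalues $(\lambda_{mn})_{n\ge1}$. The sequence $(n\lambda_{mn})_n$ is log-concave. For $\kappa>\kappa_m$ we have $\lambda_m^2>\lambda_m\ge2\lambda_{2m}$. So Corollary 5 gives an analytic curve of nonuniform even states on $(\kappa_m,\infty)$.

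As $\kappa\downarrow\kappa_m$, these states converge to a stationary state of the rescaled problem, whose eigenvalues are at most $2^{1-n}$. By Theorem B the limit is uniform. The local uniqueness statement of [BBR, Theorem 2.2] identifies the curve with one arm of their branch. The other arm is its rotation by $\pi/m$.

**Part 4.** On $X$ define $G(p)=\sum\lambda_np_n^2-\log Z(p)$. Direct substitution gives
$$G(p)=\mathcal F(\rho[p])+\|\Phi(p)-p\|_{\mathcal H}^2 .$$
So $G\ge\min\mathcal F$, with equality exactly when $p$ is the Fourier sequence of a minimizer.

By Theorem C and Lemma 3, any two minimizers can be rotated to have Fourier sequences $p,q\in X$. The mixed second derivatives of $\log Z$ are $4\lambda_n\lambda_kC_{nk}\ge0$, so
$$G(p\vee q)+G(p\wedge q)\le G(p)+G(q).$$
Hence $p\vee q$ and $p\wedge q$ also give minimizers.

Where $\min\mathcal F$ is differentiable in $\kappa$, all minimizers have the same interaction energy $\sum\lambda_np_n^2$ [BBR, Theorem 3.3(ii)]. This forces $p\vee q=p\wedge q$, so $p=q$. Finally, $\min\mathcal F$ is concave in $\kappa$, so it is differentiable outside a countable set. ∎

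## 6. Conjecture (C2) fails for general kernels

**Proposition 6.** *There is a smooth kernel on the circle that has a continuous transition and also a nonuniform stationary state at the critical coupling.*

*Proof.* Fix $\beta>\beta_*(2)$. Let $V(\theta)=W_\beta(\cos\theta)$ and $E(\rho)=\langle\rho,V*\rho\rangle$. By [BBR, Theorem 2.7(ii)], $V$ has a nonuniform minimizer at its transition point $\kappa_c<\kappa^*$.

At $\kappa_c$ all eigenvalues are less than $1$, so the uniform state is isolated among stationary states. Since $\|V*\rho\|_\infty^2\le CE(\rho)$, there is $\varepsilon>0$ such that every nonuniform minimizer at $\kappa_c$ has $E>\varepsilon$.

Minimize $\mathcal F$ over the weakly closed set $\{E\ge\varepsilon\}$. As $\kappa\uparrow\kappa_c$, these constrained minimizers accumulate weakly only at nonuniform minimizers for $\kappa_c$. So the constraint is inactive for some $\kappa'<\kappa_c$. This gives a nonuniform local minimizer, and hence a nonuniform stationary state $\rho_1$, for $V$ at coupling $\kappa'$.

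Now take the kernel $2\cos\theta+\kappa'V(4\theta)$. Its linear stability threshold is $\kappa=1$, and at that coupling $\rho_1(4\theta)$ is stationary. By [MR2, Lemma 2.2(ii)], the transition is continuous and occurs at $\kappa=1$ provided that $1$ is the unique minimizer there. We check this.

Consider a probability measure on the four vertices of a square inscribed in the circle, with barycentre $b\in\mathbb R^2$. Its entropy relative to the uniform measure on those vertices is at least $|b|^2$, with equality only if it is uniform. This follows from the Gibbs variational principle and the bound
$$\tfrac12(\cosh s_1+\cosh s_2)=\cosh\tfrac{s_1+s_2}2\cosh\tfrac{s_1-s_2}2<e^{|s|^2/4}\qquad(s\ne0).$$

Let $\tilde\rho$ be the law of $4\theta$ under $\rho$. Condition on $4\theta$ and use the chain rule for entropy and Jensen's inequality:
$$\int\rho\log\rho\,d\sigma\ge\int\tilde\rho\log\tilde\rho\,d\sigma+|\hat\rho_1|^2 ,$$
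where $\hat\rho_1$ is the first Fourier coefficient of $\rho$. Hence, at coupling $1$,
$$\mathcal F(\rho)\ge\int\tilde\rho\log\tilde\rho\,d\sigma-\tfrac{\kappa'}2E(\tilde\rho)\ge0 .$$
Since $\kappa'<\kappa_c$, equality forces $\tilde\rho=1$. It also forces almost all conditional laws to be uniform. So $\rho=1$. ∎

## 7. What is not proved

For $d\ge3$, Theorem C does not show that the single cluster is unique. On the circle with $\beta>\beta_*(2)$, uniqueness of the minimizer in the window $\kappa_c<\kappa\le\kappa^\dagger$ is proved only outside a countable set. Unstable states above $\kappa^*$ are not classified.
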